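\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Mb}{\overline{M}}
\newcommand{\ev}{\mathrm{ev}}

\begin{document}

\title{Lower bounds for real rational curves in every dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Welschinger's signed counts bound from below the number of real rational curves through generic real points of $\PP^2$ and $\PP^3$. We determine the degrees for which there is a non-zero count of this kind in $\PP^n$, $n\geq4$. Besides lines and rational normal curves, the only such degree is $2n-1$. We compute the count: at least $\sum_j(-1)^j\binom{2n+4}{n-1-3j}$ real rational curves of degree $2n-1$ pass through $2n+4$ generic real points.
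\end{abstract}

\maketitle

\section{Introduction}

This paper is about real rational curves through prescribed real points of $\PP^n$. A count of parameters predicts finitely many complex rational curves of degree $d$ through $m$ generic points when
\begin{equation}\label{count}
(n+1)d+n-3=(n-1)m.
\end{equation}
If the points are real, the number of real curves depends on their position. The problem is to bound this number from below for all generic configurations.

Two cases are classical: there is one line through two points, and one rational normal curve through $n+3$ points. The first substantial bound is due to Degtyarev and Kharlamov \cite{DK}, who showed that at least $8$ of the $12$ rational cubics through eight generic real points of the plane are real. Welschinger \cite{W2,W3} then attached signs to real rational curves in dimensions two and three so that their sum is independent of the points. Such a sum is the degree of an evaluation map, for an orientation which extends across the reducible curves met by a generic path of configurations (see \cite{So}). We call this a \emph{Welschinger orientation}; the precise definition is in Section \ref{basic}.

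The extension of these bounds to $n\geq4$ has remained open. In odd dimension there are signed counts when all the conditions come in complex conjugate pairs \cite{GZ}. The open Gromov--Witten invariants of Solomon and Tukachinsky \cite{ST} allow real points, but they contain correction terms and do not directly bound the number of curves. Puignau \cite{Pu} studied the first Stiefel--Whitney class of the real moduli spaces. For real points and $n\geq4$, we know of no earlier lower bound better than the parity of the complex count. We prove the following.

\medskip
\noindent{\bf Theorem \ref{final}.} {\it
\begin{enumerate}
\item For every $n\geq2$, at least
\[
W_n=\binom{2n+4}{n-1}-\binom{2n+4}{n-4}+\binom{2n+4}{n-7}-\cdots
\]
real rational curves of degree $2n-1$ pass through $2n+4$ generic real points of $\PP^n$. The number $W_n$ is the degree of a Welschinger orientation.
\item Let $n\geq4$ and let $d\neq1,n$ and $m$ satisfy \eqref{count}. A Welschinger orientation of non-zero degree exists if and only if $d=2n-1$.
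\end{enumerate}}
\medskip

Here generic means outside a proper algebraic subset, so the bound holds in every chamber of real configurations. For $n=2,\ldots,6$ the values are
\[
8,\quad 45,\quad 219,\quad 987,\quad 4248,
\]
and $W_n\sim 8\cdot4^n/\sqrt{\pi n}$. The first two values were known \cite{DK,BM}. Part (2) concerns orientations: it does not say that real curves fail to exist in the other degrees.

The degree $2n-1$ is special because, when such a curve breaks, one of its components lies in a hyperplane. This leaves only two kinds of degeneration in codimension one, and both preserve the orientation.

Our equations for the curves are a form of Gale duality \cite{EP}, and the volume form used to orient them appears in the work of Roiban, Spradlin and Volovich \cite{RSV}. To compute the degree we move the points towards a hyperplane at different speeds. This is the idea behind the floor diagrams of Brugall\'e and Mikhalkin \cite{BM}; see also \cite{Va}. We prove directly the version that we need.

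Section \ref{basic} introduces the orientation and describes its behaviour at the boundary. Section \ref{low} reviews dimensions two and three. The theorem is proved in Section \ref{general}. Sections \ref{appl} and \ref{remarks} contain two consequences and some remaining questions.

\section{Notation and basic facts}\label{basic}

Let $\Mb=\Mb_{0,m}(\PP^n,d)$ be the space of stable maps of genus zero. Let $M$ be the open set where the source is irreducible, and let $\ev:\Mb\to(\PP^n)^m$ be the evaluation map. We use the following facts from \cite{FP}. The space $\Mb$ is projective and irreducible of dimension $(n+1)d+n-3+m$, and the maps with $k$ nodes have codimension $k$. Near a map without automorphisms, $\Mb$ is smooth and has a universal curve, and the smoothing parameters of the nodes are part of a system of coordinates.

A boundary divisor has \emph{type} $(d_1,a)$ if its general point is a curve $C_1\cup C_2$ where $C_1$ has degree $d_1$ and carries $a$ marks. A component of degree zero is a \emph{ghost}. The real loci $\RR M$ and $\RR\Mb$ are taken with all marks real. We put
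\[
r=m-d-1,\qquad e(d,m)=\dim\Mb-nm=2m-4-(n+1)r.
\]
Condition \eqref{count} says that $e(d,m)=0$, that is,
\begin{equation}\label{rdm}
d=1+\frac{(n-1)r}{2},\qquad m=2+\frac{(n+1)r}{2}.
\end{equation}

Through $n+3$ points of $\PP^n$ in linearly general position there is a unique rational normal curve \cite[Theorem 1.18]{Ha}. It is real if the points are. With fewer points the curve moves.

\begin{lem}\label{moves}
Let $2\leq\delta\leq n$. A map $\PP^1\to\PP^n$ of degree $\delta$ with at most $\delta+2$ marks lies in a positive dimensional fiber of the evaluation map.
\end{lem}

\begin{proof}
The image lies in a $\PP^\delta$. For this target and $a$ marks, every component of a fiber has dimension at least $(\delta-1)(\delta+3-a)$.
\end{proof}

Assume \eqref{count}, with $n\geq2$ and $m\geq3$. A \emph{wall} is a boundary divisor whose image under $\ev$ is a hypersurface. A \emph{Welschinger orientation} is a relative orientation of $\ev:\RR M\to(\RR\PP^n)^m$ which extends across the general real points of every wall. A point of $\RR M$ is \emph{regular} if $\ev$ is a local isomorphism there, and its \emph{sign} is then the local degree.

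\begin{lem}\label{degree}
For a Welschinger orientation, the sum of the signs over a generic real configuration does not depend on the configuration.
\end{lem}

\begin{proof}
Remove from $(\RR\PP^n)^m$ the images of the boundary divisors which are not walls, and the images of the special points of the walls. We count as special the maps with two or more nodes or with automorphisms. The removed set has codimension at least two, so its complement is connected. Over this complement $\ev$ is a proper, relatively oriented map of manifolds, and the sum is its degree.
\end{proof}

We now introduce coordinates. In the rest of this section we do not assume \eqref{count}, but only that $n\geq1$, $m\geq4$, $r\geq1$ and that $(n+1)r$ is even.

Represent the points locally by vectors $x_i\in\RR^{n+1}$. Choose a parameter $t$ on $\PP^1$ for which the marks $t_i$ are finite. By Lagrange interpolation, a map sending $t_i$ to $[x_i]$ can be written as
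\begin{equation}\label{lagrange}
f(t)=\sum_i\lambda_ix_i\prod_{j\neq i}(t-t_j),\qquad \lambda_i\neq0.
\end{equation}
Expanding $\sum\lambda_ix_i/(t-t_i)$ at infinity, we see that $\deg f\leq d$ if and only if
\[
\Phi:=\sum_i\lambda_i\,x_i\otimes v(t_i)=0,\qquad v(t)=(1,t,\ldots,t^{r-1}).
\]
The map $\Phi$ is linear and surjective in the vectors $\lambda_ix_i$, so it is a submersion.

The data $(\lambda,t)$ are determined up to a common factor in the $\lambda_i$ and up to the substitutions
\[
t_i\mapsto\frac{\alpha t_i+\beta}{\gamma t_i+\delta},\qquad
\lambda_i\mapsto(\gamma t_i+\delta)^{r-1}\lambda_i.
\]
The Lie algebra of these symmetries is $\mathfrak{gl}_2=\mathfrak{sl}_2\oplus\RR$, with the center scaling the $\lambda_i$. We fix three orientations:
\begin{itemize}
\item the space of the $(\lambda,t)$ is oriented by $\bigwedge_i d\log\lambda_i\wedge dt_i$;
\item $\RR^{n+1}\otimes\RR^r$ is oriented as a sum of $n+1$ copies of $\RR^r$;
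\item $\mathfrak{gl}_2$, acting on the plane of the vectors $(1,t)$, is oriented so that $\xi\mapsto(\xi P,\xi P')$ reverses orientation for one, and hence for every, basis $P,P'$ of $\RR^2$.
\end{itemize}
These choices orient any slice transverse to the symmetries. They therefore give a relative orientation of $\ev$, which we call \emph{standard}. When \eqref{count} holds, the sign of a regular point is the sign of the Jacobian of $\Phi$ along the slice, with the $x_i$ fixed.

The standard orientation is unchanged if we rescale an $x_i$, rescale all the $\lambda_i$, or apply an element of $SL_2(\RR)$. The substitution $t\mapsto-t$ multiplies it by
\begin{equation}\label{reverse}
(-1)^{m+(n+1)\binom r2}.
\end{equation}
It is thus defined on the double cover of $\RR M$ on which the source circle is oriented. It descends to $\RR M$ when \eqref{reverse} equals $1$.

\begin{lem}\label{boundary}
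Let $C_1\cup C_2$ be a real stable map with two components, of type $(d_1,a)$. Let $A$ be the set of marks on $C_1$ and put $c=a-d_1-1$. Assume $2\leq a\leq m-2$ and $0\leq c\leq r-1$. Orient the nearby source circles by a fixed orientation of $\RR C_2$, and let $q$ be a local equation of the boundary.
\begin{enumerate}
\item In suitable coordinates, $(t_i-t_j)/q$ and $q^c\lambda_i$ are units for distinct $i,j\in A$. All the other differences $t_i-t_j$ and all the other $\lambda_i$ are units.
\item The standard orientation extends across $q=0$ if and only if
\[
a+(n+1)\binom{c+1}{2}\quad\text{is even.}
\]
\end{enumerate}
\end{lem}

\begin{proof}
Say $A=\{1,\ldots,a\}$. Choose $t$ to be a parameter on $C_2$ which contracts $C_1$. Take the slice on which $t_1=0$ and $t_{m-1},t_m,\lambda_m$ are constant. We may take $q=t_2$, and then $t_i=q\tau_i$ for $i\in A$, with the $\tau_i$ distinct.

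Let $\mathcal C_1$ be the divisor swept out by $C_1$ in the universal curve. Comparing degrees, the pull-back of $\mathcal O(1)$ is $\mathcal O(d\cdot\infty-d_1\mathcal C_1)$. Hence $q^{-d_1}f(q\tau)$ extends to $q=0$, where it parametrizes $C_1$. By \eqref{lagrange}, $\rho_i=q^c\lambda_i$ is a unit for $i\in A$, and $\lambda_i$ is a unit for $i\notin A$. This proves (1).

Write $\Phi_j=\sum\lambda_ix_it_i^j$. Set $\widetilde\Phi_j=q^{c-j}\Phi_j$ for $j<c$ and $\widetilde\Phi_j=\Phi_j$ for $j\geq c$. These functions are regular in $(x,q,\tau,\rho)$ and the variables outside $A$. At $q=0$ they equal
\[
\sum_{i\in A}\rho_ix_i\tau_i^j,\qquad
\sum_{i\in A}\rho_ix_i\tau_i^c+\sum_{i\notin A}\lambda_ix_it_i^c,\qquad
\sum_{i\notin A}\lambda_ix_it_i^j
\]
for $j<c$, $j=c$ and $j>c$, respectively. We have $c+1\leq a$ and $r-1-c\leq m-a-1$, so Vandermonde determinants show that $\widetilde\Phi$ is a submersion.

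A neighborhood of our point in $\Mb$ maps injectively to $\{\widetilde\Phi=0\}$, because interpolation recovers both components. These are complex manifolds of the same dimension, so the map is a local isomorphism.

The change of variables multiplies the volume form of the slice by $q^{a-2}$. The change of equations multiplies that of the target by $q^{(n+1)\binom{c+1}2}$. This gives (2).
\end{proof}

\section{The $\PP^2$ and $\PP^3$ cases}\label{low}

Nothing in this section is needed for the proofs, but it provides checks on them.

The cubics through eight generic real points of the plane form a pencil with nine real base points. The real plane blown up at these points has Euler characteristic $-8$. Computing it fiber by fiber, one finds that the cubics with a crossing outnumber those with an isolated node by $8$. This is the argument of \cite{DK}. Itenberg, Kharlamov and Shustin \cite{IKS} proved that Welschinger's count in the plane is positive in every degree.

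In $\PP^3$ the count vanishes in even degree and is non-zero in odd degree. For quintics through ten points its absolute value is $45$, see \cite{BM,BG}.

Lemma \ref{boundary} shows what is special about these dimensions. For a wall of type $(d_1,a)$, the numbers $e_1=e(d_1,a)$ and $e_2=e(d-d_1,m-a)$ are at least $-1$, and their sum is $n-3$. For $n=2$ this forces $a=3d_1-1$ or $a=3d_1$. For $n=3$ it forces $a=2d_1$. In all three cases the integer in Lemma \ref{boundary}(2) is even. For $n\geq4$ the numerical conditions allow both parities, and one has to decide which divisors really are walls.

\section{General results}\label{general}

Until the end of Proposition \ref{recursion} we take
\[
d=2n-1,\qquad m=2n+4,\qquad r=4.
\]
By \eqref{reverse}, the standard orientation is defined on $\RR M$. It is invariant under $GL_{n+1}(\RR)$, since $r$ is even.

\begin{prop}\label{invariance}
For $n\geq2$ the standard orientation is a Welschinger orientation.
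\end{prop}

\begin{proof}
Consider a wall of type $(d_1,a)$, where we may assume $d_1\leq n-1$.

If $a\geq d_1+2$, then $a$ of the points lie in a $\PP^{d_1}$. This is a condition of codimension $(a-d_1-1)(n-d_1)$. It must equal $1$, so $(d_1,a)=(n-1,n+1)$.

If $a\leq d_1+1$, then $d_1\geq1$ by stability. For $d_1\geq2$, Lemma \ref{moves} lets us move $C_1$ while fixing the images of its marks and of the node. For $d_1=1$ and $a\leq1$, we can slide the node along $C_2$. In both cases $\ev$ has positive dimensional fibers on the divisor, which is therefore not a wall. Only $(d_1,a)=(1,2)$ remains.

For these two types the integer in Lemma \ref{boundary}(2) is $2(n+1)$ and $2$, respectively.
\end{proof}

We write $W_n$ for the degree of this orientation, and we will show that it has the value announced in the Introduction. We first compute the signs near two special curves. Write $x_i=(\bar x_i,y_i)\in\RR^n\times\RR$, and let $H\cong\PP^{n-1}$ be the hyperplane $y=0$.

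\begin{lem}\label{twolines}
Let $n\geq2$. Consider a real stable map made of a curve $C_0\subset H$ of degree $2n-3$ and two lines attached to it, each carrying two marks outside $H$. Assume that $C_0$, with its $2n$ marks and its two nodes, is a regular point for the target $H$. Then all nearby points of $\RR M$ are regular and have the sign of $C_0$.
\end{lem}

\begin{proof}
Let the lines carry the marks $1,2$ and $3,4$. Apply the argument for Lemma \ref{boundary}(1), with $c=0$, at both nodes. The coordinates $(\lambda,t)$ extend to our curve, where $t_1=t_2\neq t_3=t_4$ and all $\lambda_i\neq0$. The nodes map to the points
\[
x'=\lambda_1x_1+\lambda_2x_2,\qquad x''=\lambda_3x_3+\lambda_4x_4
\]
of $H$.

Put $\xi_i=(d\log\lambda_i,dt_i)$, and let $T_i$ be the $4\times2$ matrix $(v(t_i),v'(t_i))$. Then
\begin{align*}
d\Phi={}&\lambda_1x_1\otimes T_1(\xi_1-\xi_2)+\lambda_3x_3\otimes T_3(\xi_3-\xi_4)\\
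&+x'\otimes T_2\xi_2+x''\otimes T_4\xi_4+\sum_{i\geq5}\lambda_ix_i\otimes T_i\xi_i.
\end{align*}
The second line is the differential for $C_0$ in $H$, and $\xi_1-\xi_2$ and $\xi_3-\xi_4$ vanish on $\mathfrak{gl}_2$. So the Jacobian is that of $C_0$ multiplied by
\[
\det(\lambda_1y_1T_1,\lambda_3y_3T_3)=(\lambda_1y_1\lambda_3y_3)^2(t_3-t_1)^4>0.\qedhere
\]
\end{proof}

\begin{lem}\label{twornc}
Let $n\geq1$, and let $C_1\cup C_2$ be a real stable map of type $(n-1,n+1)$ with $C_1\subset H$. Assume that any $n$ of the marked points of $C_1$ span $H$, that the marked points of $C_2$ span $\PP^n$, and that $C_2$ is transverse to $H$ at the node. Then all nearby points of $\RR M$ are regular and have sign $+1$.
\end{lem}

\begin{proof}
Let $A\ni1$ and $B$ be the sets of marks on $C_1$ and $C_2$. We use the variables $s=t_1$, $q=1/\lambda_1$ and
\[
P_i=(q\lambda_i,\lambda_i(t_i-s))\quad(i\in A),\qquad
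P_i=\lambda_i(t_i-s)^2(1,t_i)\quad(i\in B).
\]
Here $P_1=(1,0)$. By Lemma \ref{boundary}(1) with $c=1$, these variables extend to our curve, where $q=0$ and the first entries $P_i^0$ are non-zero. Writing $dP_i$ for the area form, we have
\[
dq\wedge ds\wedge\bigwedge_{i\neq1}dP_i
=-q^{n+1}\cdot(\text{a square})\cdot\bigwedge_i d\log\lambda_i\wedge dt_i.
\]

Replace $v(t)$ by $(q,\ t-s,\ (t-s)^2,\ t(t-s)^2)$. This change of equations has determinant $q^{n+1}$. The equations become
\[
E_1=\sum_{A}x_i\otimes P_i+\sum_B\lambda_ix_i\otimes(q,t_i-s),\qquad
E_2=\sum_Bx_i\otimes P_i+O(q).
\]

Choose $b,b'\in B$ so that the other $n+1$ vectors $x_i$, $i\in B$, form an invertible matrix $X_B$. Take the slice on which $P_b$ and $P_{b'}$ are constant. An element $g\in SL_2$ sends $P_i$, for $i\in B$, to $(\gamma s+\delta)^{-2}gP_i$. The scalar factor changes the action of $\mathfrak{gl}_2$ by an automorphism of determinant one. So the map from $\mathfrak{gl}_2$ to the space of the $(P_b,P_{b'})$ reverses orientation, and this cancels the minus sign above.

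The sign we want is therefore that of the Jacobian of $(E_1,E_2)$ with respect to $q,s$ and the remaining $P_i$. All variables and equations come in pairs, so the order of the pairs does not matter.

Put $\psi(s)=\sum_By_iP_i^0/(t_i-s)$. The curve $C_2$ is parametrized by $s\mapsto\sum_Bx_iP_i^0/(t_i-s)$, so transversality means $\psi'(s)\neq0$. The $y$-component of $E_1$ is $(q\psi'(s),\psi(s))$.

At $q=0$ the differential of its first entry is $\psi'(s)\,dq$. Modulo $dq$, the differential of $E_2$ is $X_B\otimes I_2$ in the variables of $B$. Modulo these too, $d\psi=\psi'(s)\,ds$. The remaining components of $E_1$ contribute $X_A\otimes I_2$, where $X_A=(\bar x_i)_{i\in A\setminus\{1\}}$. Hence the Jacobian is
\[
\psi'(s)^2(\det X_A)^2(\det X_B)^2>0.\qedhere
\]
\end{proof}

For $n=1$, the map $\ev$ identifies $M$ with the space of six distinct points of $\PP^1$. In each real chamber two adjacent points can be made to collide, so Lemma \ref{twornc} shows that the sign is always $+1$. We therefore put $W_1=1$.

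Now let $n\geq2$. Fix vectors $\bar x_i\in\RR^n$ and numbers $c_i\in\RR$ whose entries are algebraically independent over $\mathbb Q$, and put
\[
y_i=c_i\varepsilon^{\,i}.
\]
For all small $\varepsilon>0$ the configuration is generic. In particular, the curves through it avoid $[0:\cdots:0:1]$. Such a curve is a pair $(g,h)$. Here $g$ is a map of degree $d$ to $\PP^{n-1}$ through the points $[\bar x_i]$, and $h$ is a section of $g^*\mathcal O(1)$ with value $y_i$ at the mark $p_i$, in the trivialization given by $\bar x_i$.

Let $\F\subset\Mb_{0,m}(\PP^{n-1},d)$ be the fiber over $([\bar x_i])$. By genericity, its locus of maps with $k$ nodes is empty or has dimension $4-k$. So a map $\Gamma\in\F$ has at most five components. If it has five, it is \emph{rigid}: it is isolated among the maps of $\F$ with four nodes.

Suppose that $\Gamma$ has five components, each carrying a mark. Then $\Gamma$ has no automorphisms, since a component of degree at least two with only two special points would move. By generic smoothness, the smoothing parameters $q_1,\ldots,q_4$ are local coordinates on $\F$.

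Each node cuts $\Gamma$ into two \emph{branches}. For a branch $B$ we put
\[
w(B)=\deg B+\#\{\text{components of }B\}-\#\{\text{marks on }B\}.
\]
Complementary branches have opposite values. The \emph{leader} of a component is the smallest index of a mark on it. We call $\Gamma$ \emph{admissible} if at every node
\[
w(B)\,(j'-j)>0,
\]
where $j$ and $j'$ are the leaders of the components through the node, inside and outside $B$ respectively. With this notation, we attach to the $k$-th node whichever of $y_{j'}/y_j$ and $y_j/y_{j'}$ tends to zero, and call it $Y_k$. To a mark $i$ which is not a leader we attach $Z_i=y_i/y_j$, where $j$ is the leader of its component.

\begin{lem}\label{limits}
For every solution $(g,h)$, the map $g$ tends to an admissible $\Gamma$ as $\varepsilon\to0$, and one zero of $h$ tends to each mark which is not a leader.

Conversely, let $\Gamma$ be admissible. The pairs $(g,h)$ near this limit, with $h$ taken up to scale, have local coordinates $q_k,z_i$, where the $q_k$ are local equations of the boundary divisors, in which
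\begin{equation}\label{monomial}
Y_k=\pm q_k^{|w_k|},\qquad Z_i=z_i.
\end{equation}
Here $w_k$ is the value of $w$ on a branch of the $k$-th node. If $\Gamma$ is real, the coordinates can be chosen real.
\end{lem}

\begin{proof}
After a finite base change in $\varepsilon$, the maps $g$ form a family of stable maps with central fiber $\Gamma$, and $h$ is a meromorphic section on the total space. Suppose that no zero of $h$ tends to $p_i$. Then the order of $h$ along the component containing $p_i$, measured in powers of $\varepsilon$, is the order $i$ of $y_i$. Each component therefore has at most one such mark.

Since $h$ has $d=m-5$ zeros, there are at least five such marks. So $\Gamma$ has five components, each with exactly one of them, and every other mark receives exactly one zero. Call $J$ the set of these five marks.

Now start from any such $\Gamma$ and $J$. For $i\notin J$, let $z_i$ be a coordinate on the curve centered at $p_i$. Let $D$ be the divisor formed by the points with coordinates $z_i$. Choose one component of $\Gamma$ as a root. Let $B_k$ be the branch of the $k$-th node away from the root, put $w_k=w(B_k)$, and let $\mathcal B_k$ be the divisor it sweeps out in the universal curve over $q_k=0$.

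The bundles $g^*\mathcal O(1)$ and $\mathcal O(D-\sum w_k\mathcal B_k)$ have the same degree on $\Gamma$ and on each $B_k$. Since the genus is zero, they are isomorphic near $\Gamma$. A section with zero divisor $D$ on a smooth fiber is thus a multiple, by a scalar $\sigma$, of the meromorphic section with divisor $D-\sum w_k\mathcal B_k$. Its values are
\begin{equation}\label{values}
y_i=\sigma\cdot(\text{unit})\cdot z_i\prod_{k:\ p_i\in B_k}q_k^{-w_k},
\end{equation}
where the factor $z_i$ is omitted for $i\in J$.

For our solutions all the $q_k$ and $z_i$ tend to zero. By \eqref{values}, $J$ is then the set of leaders and $\Gamma$ is admissible. Conversely, if this holds, \eqref{values} gives \eqref{monomial} up to units. All $w_k$ are non-zero, so the units can be absorbed into the coordinates, up to sign.
\end{proof}

By \eqref{monomial}, all points of these charts with non-zero coordinates are regular. Hence the sign is constant on each real orthant.

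A \emph{tail} of $\Gamma$ is a line with one mark and one node, attached to a ghost.

\begin{lem}\label{shapes}
An admissible $\Gamma$ has one of the following forms.
\begin{enumerate}
\item[(I)] A chain: tail, ghost, a curve of degree $2n-3$ with $2n$ marks, ghost, tail.
\item[(II)] A chain: tail, ghost, a curve of degree $n-1$ with $n$ marks, ghost, a curve of degree $n-1$ with $n+1$ marks.
\item[(III)] A curve having a branch of degree two with three components and three marks.
\end{enumerate}
\end{lem}

\begin{proof}
The points are distinct, so a ghost has exactly one mark, has at least two nodes, and meets no other ghost. Thus there are at most two ghosts. If there are two, then $\Gamma$ is a chain with the ghosts in second and fourth position. Notice also that an end component cannot be a line with two marks, since it would have $w=0$.

Let $n=2$, so that the target is $\PP^1$ and $d=3$. A component of degree at least two would move, and so would a node between two components of positive degree. Hence $\Gamma$ is a chain of three lines and two ghosts. The lines carry six marks in all, so the ends carry $(1,1)$, $(1,3)$ or $(1,4)$ marks. These are the cases (I), (II) and (III).

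Let $n\geq3$. Call a component \emph{small} if its degree $\delta$ satisfies $1\leq\delta\leq n-2$, and \emph{large} if $\delta\geq n-1$. There are at most two large components.

A small component passes through at most $\delta+1$ of the points $[\bar x_i]$, including those carried by adjacent ghosts. Suppose that it meets at most one component which is not a ghost. Then it has at most $\delta+2$ special points, so it is a line by Lemma \ref{moves} and rigidity. In particular, a small end component is a line with one mark. It is a tail, because otherwise its node could slide.

\emph{Two ghosts.} The middle component contains at least three of the points, so it is large. If both ends are small we get (I). Otherwise one end is a tail and the two large components have degree $n-1$. By a count of parameters, each of them contains at most $n+2$ of the points. Together they contain $2n+3$ points, one of which is common to both. This gives (II).

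\emph{No ghost.} There are no tails, so two end components are large. The degree is then at least $2(n-1)+3$, which is impossible.

\emph{One ghost.} Four components have positive degree, so at most one is large. Hence the ghost carries $p\geq1$ tails. We have $p\neq4$, since $d$ is odd. The rest of $\Gamma$ is then a chain from the ghost to a large end component.

If $p=3$, this component has degree $2n-4$ and contains $2n+1$ generic points of $\PP^{n-1}$. This is impossible, since
\[
n(2n-4)+n-4-(n-2)(2n+1)=-2.
\]
If $p=2$, the ghost and its tails form a branch as in (III). If $p=1$, the component following the ghost is small and meets only one other component besides the ghost. It is therefore a line with one mark, and together with the ghost and the tail it forms a branch as in (III).
\end{proof}

\begin{prop}\label{recursion}
For $n\geq2$ we have
\[
W_n=3W_{n-1}+\binom{2n+1}{n-1}.
\]
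\end{prop}

\begin{proof}
We add the signs of the real solutions near each real admissible $\Gamma$.

\medskip\noindent\emph{Form (I).} Admissibility says that the mark of each tail is smaller than that of its ghost, and that the latter is smaller than all marks of the middle curve. So the tails and ghosts carry $1,2,3,4$, in one of three pairings. The middle curve is any curve of degree $2n-3$ through the corresponding $2n+2$ generic points of $\PP^{n-1}$. All $|w_k|$ equal $1$, so each real $\Gamma$ gives one real solution.

Multiply $y_5,\ldots,y_m$ by $\theta$ and let $\theta$ decrease from $1$ to $0$. The solution stays in its orthant, and only the two $q_k$ at the middle curve tend to zero. Take the middle curve as the root in \eqref{values}. Then $\sigma$ and these two $q_k$ are of the order of $\theta$. So $h$ has a regular limit, which vanishes on the middle component.

The limit in $\PP^n$ is thus a curve as in Lemma \ref{twolines}, with $C_0$ close to the middle curve of $\Gamma$. The solution therefore has the sign of this middle curve. The total contribution of form (I) is $3W_{n-1}$.

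\medskip\noindent\emph{Form (II).} The four branches containing the tail have $w=1$, so the leaders increase along the chain. Hence the tail carries $1$, the first ghost carries $2$, and the middle curve carries $3$. The marks of the last two components form an arbitrary subset of $\{4,\ldots,2n+4\}$ with $n+2$ elements, whose smallest element is on the ghost.

Each subset determines two rational normal curves of $\PP^{n-1}$, each through $n+2$ real points. So it gives one $\Gamma$, which is real, and one real solution.

Multiply by $\theta$ the $y_i$ of the last component, and let $\theta$ decrease to $0$. Only the last $q_k$ tends to zero. By the description of $h$ in the proof of Lemma \ref{limits}, the limit of $h$ vanishes on the last component. On the other component of the limit curve it has a simple zero at the node. Lemma \ref{twornc} applies, and the sign is $+1$. The total contribution of form (II) is $\binom{2n+1}{n+2}=\binom{2n+1}{n-1}$.

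\medskip\noindent\emph{Form (III).} Let the given branch be cut off by the first node. Then $|w_1|=2$, so by \eqref{monomial} the real solutions come in pairs exchanged by $q_1\mapsto-q_1$. We show that the sign changes across $q_1=0$.

Let $K$ be a set of four leaders containing the three marks of the branch, and take the component of the fifth leader as the root. Let $\Psi=\sum\lambda_iy_iv(t_i)$ be the last four equations of $\Phi$. The other equations define $\F$, with its standard orientation $\omega$. So the sign of a solution is that of the Jacobian of $\Psi$ on $(\F,\omega)$, with the $y_i$ fixed.

Now fix only the $y_i$ with $i\notin K$. The equations $\Psi=0$ define the $y_i$ with $i\in K$ as functions on $\F$. Differentiating them, we see that the sign is that of
\begin{equation}\label{signformula}
\prod_{\substack{i,j\in K\\ i<j}}(t_j-t_i)\cdot\prod_{i\in K}\lambda_iy_i\cdot
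\frac{\bigwedge_{i\in K}d\log y_i}{\omega}.
\end{equation}
Take logarithmic differentials in \eqref{values}. In the basis formed by the $d\log q_k$ and $d\log z_i$, the units contribute terms which tend to zero at $\Gamma$. Therefore
\[
\bigwedge_{i\in K}d\log y_i=\bigl(\pm w_1w_2w_3w_4+o(1)\bigr)\bigwedge_kd\log q_k,
\]
with a fixed choice of $\pm$.

Cross $q_1=0$ at a point where the other coordinates are non-zero. There $g$ has type $(2,3)$, and Lemma \ref{boundary} applies to the target $\PP^{n-1}$ with $a=3$ and $c=0$. The $\lambda_i$ keep their signs, and so do the $y_i$, because $w_1$ is even. Five factors of \eqref{signformula} change sign: three differences $t_j-t_i$, the factor $1/q_1$ in $d\log q_1$, and the orientation $\omega$. So the two solutions of a pair have opposite signs, and form (III) contributes zero.
\end{proof}

We turn to the other degrees. We use a theorem of Sacchiero \cite{Sa}, see also \cite{Ra}: over $\mathbb C$, the normal bundle of a general rational curve of degree at least $n$ in $\PP^n$, $n\geq3$, is \emph{balanced}, meaning that the degrees of its summands differ by at most one. The normal bundle of a line is balanced too.

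\begin{prop}\label{donot}
Let $n\geq4$ and let $d,m$ satisfy \eqref{count}. If $d\geq2n$, there is no Welschinger orientation. If $d<2n$ and $d\neq1,n,2n-1$, every Welschinger orientation has degree zero.
\end{prop}

\begin{proof}
By \eqref{rdm}, the degrees $1,n,2n-1$ correspond to $r=0,2,4$. If $r=1$, then $m=d+2\leq n+1$, and no curve of degree $d$ contains $m$ generic points. So we may assume $r\geq3$, and then $d\geq n+1$.

We first claim that a divisor of type $(1,2)$, $(n,n+3)$ or $(n+1,n+4)$ is a wall whenever $\deg C_2\geq n$. Take $C_1$ and $C_2$ general, and let $N_i$ be the normal bundle of $C_i$ twisted down by its marks. Then $e_1=\chi(N_1)$ equals $0$, $0$ or $2$ in the three cases, and $e_2=\chi(N_2)=n-3-e_1\geq-1$.

Since $N_i$ is balanced, $H^0(N_i)$ has dimension $\max(e_i,0)$ and injects into every fiber. Let $p$ be the image of the node. Consider the first order deformations of $C_i$ and of its point of attachment which fix the images of the marks. They inject into $T_p\PP^n$, with image of dimension $\max(e_i,0)+1$. These two dimensions add up to at most $n$. After moving $C_2$ by a general projectivity fixing $p$, the two images meet only in zero. Then $\ev$ is immersive on the divisor at this point, which proves the claim.

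Now suppose that a Welschinger orientation exists. Pull it back to the double cover of $\RR M$ on which the source circle is oriented. The components of this cover correspond to the cyclic orders of the marks, because the real polynomial maps with a base point have codimension at least two.

Crossing a wall of type $(1,2)$ transposes two adjacent marks, and these transpositions connect all cyclic orders. By Lemma \ref{boundary}, the standard orientation extends across these walls. So the given orientation is the standard one, up to a global sign.

If $r=3$, a reflection of $\RR^{n+1}$ multiplies every sign by $(-1)^r=-1$. The degree is then zero by Lemma \ref{degree}.

If $r\geq5$, then $d\geq2n+1$, so the types $(n,n+3)$ and $(n+1,n+4)$ are both walls. Both have $c=2$, and their values of $a$ have opposite parities. By Lemma \ref{boundary} the orientation fails to extend across one of them, a contradiction.
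\end{proof}

We collect our results in the following statement.

\begin{thm}\label{final}\leavevmode
\begin{enumerate}
\item For every $n\geq2$, at least
\[
W_n=\sum_{j\geq0}(-1)^j\binom{2n+4}{n-1-3j}
\]
real rational curves of degree $2n-1$ pass through $2n+4$ generic real points of $\PP^n$. The number $W_n$ is the degree of a Welschinger orientation.
\item Let $n\geq4$ and let $d\neq1,n$ and $m$ satisfy \eqref{count}. A Welschinger orientation of non-zero degree exists if and only if $d=2n-1$.
\end{enumerate}
\end{thm}

\begin{proof}
The displayed sum is the coefficient $a_n$ of $z^{n-1}$ in $(1+z)^{2n+4}/(1+z^3)$. We have $a_1=1$. Since $(1+z)^2-3z=(1+z^3)/(1+z)$, the difference $a_n-3a_{n-1}$ is the coefficient of $z^{n-1}$ in $(1+z)^{2n+1}$. By Propositions \ref{invariance} and \ref{recursion}, $a_n$ is the degree of the standard orientation, and
\[
a_n=\sum_{k=1}^n3^{n-k}\binom{2k+1}{k-1}>0.
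\]

For generic points each solution is birational onto its image, and its marks are smooth points of the image. So distinct solutions give distinct curves, and (1) follows. Part (2) follows from (1) and Proposition \ref{donot}.
\end{proof}

\section{Applications}\label{appl}

\subsection{Real interpolation in the least degree}

If $d<2n-1$, then $e(d,2n+4)<0$, so no complex rational curve of degree $d$ contains $2n+4$ generic points. By Theorem \ref{final}, the least degree of a rational curve through $2n+4$ generic real points is therefore the same over $\RR$ as over $\mathbb C$.

This does not follow from parity. The number of complex curves is congruent to $W_n$ modulo $2$, and $W_6=4248$ is even.

\subsection{Cones over twisted cubics}

The equations $\Phi=0$ have a second reading, given by Gale duality.

\begin{cor}
Let $n\geq2$. Then $2n+4$ generic real points of $\PP^{n+2}$ lie on at least $W_n$ real cones over a twisted cubic with vertex a $\PP^{n-2}$.
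\end{cor}

\begin{proof}
Evaluating linear forms at the points gives a subspace $U\subset\RR^{2n+4}$ of dimension $n+3$. A basis of $U^\perp$ defines $2n+4$ generic vectors $x_i\in\RR^{n+1}$. For a real solution of $\Phi=0$, the four vectors $(\lambda_it_i^j)_i$, $0\leq j\leq3$, lie in $U$. They define a real projection $\PP^{n+2}\dashrightarrow\PP^3$ which sends the $i$-th point to $[v(t_i)]$. So the points lie on the cone over the twisted cubic.

The vertex determines the projection up to a projectivity, and six of the projected points determine the twisted cubic. Hence distinct solutions give distinct cones.
\end{proof}

\section{Final remarks}\label{remarks}

\subsection{Higher degrees}

For $n\geq4$ and $d\geq2n$, we do not know whether a real rational curve passes through every generic real configuration satisfying \eqref{count}. Proposition \ref{donot} shows that this cannot be proved by means of a Welschinger orientation.

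\subsection{Sharpness and conjugate points}

In the configuration used for Proposition \ref{recursion}, the curves of form (III) cancel in pairs, but they may well be real. So our argument does not decide whether the bound $W_n$ is attained. We have also left aside configurations containing pairs of complex conjugate points.

\end{document}
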